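\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\NX}{N_{\mathcal{X}}}
\newcommand{\Pin}[1]{{\mathbb P}^{#1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\adj}{adj}

\title[Matrices dropping rank in codimension one]{A short proof of the classification of $4\times 3$ matrices dropping rank in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bertolini, Besana, Notari and Turrini classified the $4\times3$ matrices of linear forms whose maximal minors have a common factor, and deduced a list of degenerate critical loci for three views of $\Pin4$. We give a short proof of the classification that uses only linear algebra and unique factorization. It works over every field and needs no genericity assumption. It also shows that one of the canonical forms has to depend on a binary quadratic form. The list of critical loci is then recovered, with some corrections.
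\end{abstract}
\maketitle

\section{Introduction}

A scene cannot be reconstructed uniquely from its images when it lies on a \emph{critical locus}; see \cite{HK} for cameras in $\Pin3$ and \cite{BT} for a survey in higher dimension. For three projections $\Pin4\dashrightarrow\Pin2$ this locus is cut out by the maximal minors of a $4\times3$ matrix $N$ of linear forms, and in general it is a Bordiga surface \cite{BNT}.

Bertolini, Besana, Notari and Turrini \cite{BBNT} studied the case in which the minors have a common factor. Their central result, \cite[Theorem 2.1]{BBNT}, lists four canonical forms $N_A,N_B,N_C,N_D$ for a linear greatest common divisor. Together with the easier quadratic case \cite[Theorem 2.2]{BBNT}, it yields their list of critical loci \cite[Theorem 5.1]{BBNT}. Their proof of the central result uses the Hilbert--Burch Theorem, a free resolution attached to $(n+2)\times n$ matrices, and a classification of $3\times2$ matrices. It arrives at six intermediate shapes, each with its own analysis, and the last of these requires three more syzygy computations. We know of no other proof.

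Here we reduce $N$ modulo the common linear factor. Either the rows of the reduced matrix span at most two dimensions, or a cross product produces a kernel vector of degree at most one. In the second case the entries of that vector span one, two or three dimensions. These four possibilities are the four canonical forms.

The reduced matrix is a space of matrices of rank at most two. Such spaces were classified by Atkinson and Lloyd \cite{AL} and by Eisenbud and Harris \cite{EH}, and the four possibilities correspond to their three kinds of compression space and their skew-symmetric space. Sorting by the degree of the kernel is in the spirit of \cite{EH}, and Testa \cite{Te} argues with kernel vectors of low degree for singular $3\times3$ matrices. We claim no novelty for that idea. None of these results is invoked, because the little we need is proved in Lemma \ref{kernel}. Our contribution is to apply the idea to the problem of \cite{BBNT} and to lift the answer back from the hyperplane.

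The paper \cite{BBNT} works under a standing convention that linear forms are as independent as possible, and its statements need some amendment to be literally true. The form $N_C$ must be enlarged to a family $N_f$, indexed by binary quadratic forms $f$. Proposition \ref{compare} determines exactly which matrices are missing from the original list. Over an algebraically closed field there is a single missing form, and it is a limit of matrices $N_C$. The amendments to the list of critical loci, each shown to be necessary, are collected in Remark \ref{changes}. All references to \cite{BBNT} are to the arXiv version of February 2019; we have not compared it with the journal version.

The paper is organized as follows. Section \ref{class} proves the classification, Theorems \ref{deg1} and \ref{deg2}. Section \ref{loci} describes the degeneration loci of the canonical forms. Section \ref{crit} applies this to critical loci, in Theorem \ref{critthm}.

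\section{Classification of the matrices}\label{class}

Let $R$ be a polynomial ring over an arbitrary field $K$. Two matrices are \emph{equivalent} if they differ by row and column operations with coefficients in $K$. Such operations preserve the span of the maximal minors. Spans and linear independence are over $K$, unless we say otherwise. When we speak of the greatest common divisor of the maximal minors, they are understood not to be all zero.

\subsection{A common factor of degree $1$}

\begin{lemma}\label{koszul}
Let $v_1,\dots,v_k$ be independent linear forms. Every vector $(a_1,\dots,a_k)$ of linear forms with $\sum a_iv_i=0$ is a $K$-linear combination of the Koszul relations $v_je_i-v_ie_j$, $i<j$.
\end{lemma}

\begin{proof}
Take the $v_i$ among the variables and write $a_i=\sum_j c_{ij}v_j+b_i$, where $b_i$ involves only the other variables. Comparing coefficients gives $b_i=0$, $c_{ii}=0$ and $c_{ji}=-c_{ij}$.
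\end{proof}

\begin{lemma}\label{kernel}
Let $A$ be a matrix of linear forms with three columns, all of whose $3\times3$ minors vanish. If its rows span a space of dimension at least $3$, then $Av=0$ for some non-zero homogeneous vector $v$ of degree at most $1$.
\end{lemma}

\begin{proof}
Suppose not. Take a non-zero row $r_1$ and a constant vector $e$ with $r_1\times e\ne0$. This vector has degree $1$, so some row $r_2$ satisfies $r_2\cdot(r_1\times e)\neq0$. Hence $w=r_1\times r_2\ne0$.

The minors vanish, so $Aw=0$. The entries of $w$ are quadrics, and they are coprime, because dividing by a common factor would give a kernel vector of lower degree. Over the field of fractions, every row can be written as $r=\lambda r_1+\mu r_2$, and then
\[
r\times r_2=\lambda w,\qquad r_1\times r=\mu w .
\]
By coprimality $\lambda$ and $\mu$ are polynomials, and by degree they are constants. So $r_1,r_2$ span the rows over $K$, a contradiction.
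\end{proof}

\begin{theorem}\label{deg1}
Let $N$ be a $4\times3$ matrix of linear forms, and assume that the greatest common divisor of its maximal minors is a linear form $\ell$. Then $N$ is equivalent to one of
\[
N_A=\begin{pmatrix} n_{11}&n_{12}&0\\ n_{21}&n_{22}&0\\ n_{31}&n_{32}&0\\ n_{41}&n_{42}&\ell\end{pmatrix},\qquad
N_B=\begin{pmatrix} 0&0&\ell\\ 0&\ell&0\\ n_{31}&n_{32}&n_{33}\\ n_{41}&n_{42}&n_{43}\end{pmatrix},
\]
\[
N_f=\begin{pmatrix} 0&0&\ell\\ a\ell&z&x\\ b\ell-z&c\ell&y\\ x&y&0\end{pmatrix},\qquad
N_D=\begin{pmatrix} 0&0&n_{13}\\ 0&\ell&n_{23}\\ \ell&0&n_{33}\\ n_{41}&n_{42}&n_{43}\end{pmatrix}.
\]
In $N_f$ the linear forms $\ell,x,y,z$ are independent, and $f=as^2+bst+ct^2\in K[s,t]$ is non-zero.
\end{theorem}

\begin{proof}
No matrix equivalent to $N$ has a zero row or a $2\times2$ block of zeros. Indeed, a zero row leaves at most one non-zero maximal minor, and a zero block makes every maximal minor a multiple of the $2\times2$ minor lying in the same columns and the other two rows.

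A bar denotes reduction to the polynomial ring $R/\langle\ell\rangle$. The maximal minors of $\bar N$ vanish. Let $W$ be the span of its rows.

If $\dim W\le2$, row operations make the first two rows of $N$ equal to $\ell$ times constant vectors. These vectors are independent, as no zero row can be produced. Column operations then give $N_B$.

If $\dim W\ge3$, Lemma \ref{kernel} gives $v\neq0$ of degree at most $1$ with $\bar Nv=0$. Let $k$ be the dimension of the span of the entries of $v$. Column operations on $N$ change $v$ by an arbitrary invertible constant matrix.

\smallskip\noindent\emph{Case $k=1$.} We may take $v=(0,0,v_3)^T$. The last column of $N$ is then $\ell$ times a constant vector, and row operations give $N_A$.

\smallskip\noindent\emph{Case $k=2$.} We may take $v=(v_1,v_2,0)^T$. By Lemma \ref{koszul}, each row of $\bar N$ begins with a constant multiple of $(v_2,-v_1)$. After row operations, the upper left $3\times2$ block of $N$ is therefore $\ell$ times a constant matrix. This matrix has rank $2$, as no $2\times2$ block of zeros can be produced. Operations on the first three rows give $N_D$.

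\smallskip\noindent\emph{Case $k=3$.} By Lemma \ref{koszul}, $W$ is the three-dimensional space of Koszul relations of $v$. So we can make the first row of $N$ equal to $\ell$ times a non-zero constant vector and then, by column operations, equal to $(0,0,\ell)$. Write the resulting $v$ as $(\bar y,-\bar x,\bar z)^T$. The other rows of $\bar N$ form a basis of $W$, so we can make them
\[
(0,\bar z,\bar x),\qquad(-\bar z,0,\bar y),\qquad(\bar x,\bar y,0).
\]
Let $x,y,z$ be the entries of $N$ in positions $(4,1),(4,2),(2,2)$. Subtracting multiples of the first row turns the last column into $(\ell,x,y,0)^T$. The three remaining entries are congruent to $0,-z,0$ modulo $\ell$, so we have reached $N_f$. Finally $f\ne0$, since otherwise $\ell z$ divides all the maximal minors.
\end{proof}

The forms $N_A,N_B,N_D$ are those of \cite{BBNT}. The remaining form in that paper is
\[
N_C=\begin{pmatrix} 0&0&\alpha n_{31}+\beta n_{22}\\ 0&n_{22}&\alpha n_{41}\\ n_{31}&0&\beta n_{42}\\ n_{41}&n_{42}&0\end{pmatrix},\qquad(\alpha,\beta)\neq(0,0).
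\]

\begin{proposition}\label{compare}
For every $f\neq0$, the maximal minors of $N_f$ have greatest common divisor $\ell$.
\begin{enumerate}
\item If $f$ has two distinct zeros in $\Pin1(K)$, then $N_f$ is equivalent to a matrix $N_C$.
\item Otherwise $N_f$ is not equivalent to any matrix of the form $N_A$, $N_B$, $N_C$ or $N_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to sign, the maximal minors are $\ell$ times the quadrics
\begin{equation}\label{minors}
z^2-bz\ell+ac\ell^2,\qquad ay\ell-xz,\qquad by\ell-cx\ell-yz,\qquad f(y,-x).
\end{equation}
The first and the last are non-zero and involve disjoint sets of variables, so they are coprime.

(1) The block $U$ in rows $2,3$ and columns $1,2$ satisfies $(s,t)U(s,t)^T=f(s,t)\ell$. For $g\in GL_2(K)$, multiply columns $1,2$ on the right by $g$ and rows $2,3$ on the left by $g^T$. This replaces $U$ by $g^TUg$ and $(x,y)$ by $(x,y)g$, so it gives a matrix $N_{f\circ g}$. We may thus take $f=st$. Then $N_f=N_C$ with $\alpha=\beta=1$, $n_{22}=z$ and $n_{31}=\ell-z$.

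(2) Let $h_1,\dots,h_4$ be the entries of $N_f\,(s,t,u)^T$, where $(s,t,u)\in K^3$ is non-zero. Modulo $\ell$ they span two dimensions, and
\begin{equation}\label{column}
h_1=u\ell,\qquad sh_2+th_3-uh_4=f(s,t)\ell .
\end{equation}
So they span three dimensions unless $u=f(s,t)=0$, in which case they span two. This excludes $N_A$, which has a column spanning at most one dimension. It excludes $N_C$ and $N_D$, which have two columns each spanning at most two dimensions. Finally, the rows of $N_B$ span at most two dimensions modulo the common factor, whereas those of $N_f$ span three.
\end{proof}

\begin{remark}
Thus the conclusion of \cite[Theorem 2.1]{BBNT} holds as printed precisely for the matrices that are not equivalent to one in (2). If $K$ is algebraically closed, the substitution used in (1) reduces all of these exceptions to $N_{s^2}$. This is the member $\varepsilon=0$ of the family $N_{s(s+\varepsilon t)}$, whose other members are equivalent to matrices $N_C$.
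\end{remark}

\begin{remark}
The same reduction handles a $3\times2$ matrix $N$ whose maximal minors have greatest common divisor $\ell$, as in \cite[Proposition 2.1]{BBNT}. Since $\ell^2$ does not divide the minors, $\bar N$ has a non-zero row $(p,q)$, and $\bar N(q,-p)^T=0$. If $p,q$ are dependent, a column of $N$ can be made $(0,0,\ell)^T$. Otherwise every row of $\bar N$ is a constant multiple of $(p,q)$, and two rows of $N$ can be made $(0,\ell)$ and $(\ell,0)$.
\end{remark}

\subsection{A common factor of degree $2$}

This case is already short in \cite{BBNT}, and we follow the argument given there. Let the greatest common divisor be a quadric $q$, and write the signed maximal minors as $ql_1,\dots,ql_4$. The linear forms $l_j$ are coprime, so their span has dimension $k\in\{2,3,4\}$. Order the rows so that the last $k$ of the $l_j$ are independent.

Let $S_{5-k}$ be the following matrix of relations among $l_1,\dots,l_4$. Its first $4-k$ columns are the constant relations expressing $l_1,\dots,l_{4-k}$ in terms of the last $k$ forms. Its other $\binom k2$ columns are the Koszul relations among those $k$ forms. So $S_1,S_2,S_3$ have sizes $4\times6$, $4\times4$, $4\times3$.

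\begin{theorem}\label{deg2}
In this situation $N=S_iX_i$ with $i=5-k$, where $X_i$ has rank $3$, with linear forms in its first $4-k$ rows and constants in the others.
\end{theorem}

\begin{proof}
Each column of $N$ is a relation among $l_1,\dots,l_4$. Clear its first $4-k$ entries by subtracting the constant relations, multiplied by linear forms, and apply Lemma \ref{koszul} to what is left. The rank of $X_i$ is $3$ because that of $N$ is.
\end{proof}

\section{The degeneration loci}\label{loci}

From now on $R=\mathbb C[x_0,\dots,x_4]$. The descriptions in this section are those of \cite[Section 3]{BBNT}, except for $N_{s^2}$ and for the rank of the quadric when $k=2$.

In Theorem \ref{deg1}, the ideal of maximal minors is $\ell J$ for an ideal $J$ generated by quadrics. The degeneration locus is the union of the hyperplane $H=V(\ell)$ and $V(J)$. For $N_A$, the ideal $J_A$ is generated by the $2\times2$ minors of the upper left $3\times2$ block. For the other forms, expanding the minors and using \eqref{minors} gives
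\begin{align*}
J_B&=\ell\,\langle n_{31},n_{41}\rangle+\langle q_2,q_3\rangle, &
J_{st}&=\langle y,z\rangle\langle x,\ell-z\rangle,\\
J_D&=n_{13}\langle \ell,n_{41},n_{42}\rangle+\langle q_D\rangle, &
J_{s^2}&=\langle y,z\rangle^2+\langle y\ell-xz\rangle .
\end{align*}
Here $q_j$ is the minor of the last two rows of $N_B$ that omits column $j$, and $q_D=\ell n_{43}-n_{41}n_{33}-n_{42}n_{23}$.

\begin{proposition}\label{loci1}
The scheme $V(J)$ is as follows.
\begin{enumerate}
\item For a general $N_A$, it is a cubic scroll $S_A$.
\item For a general $N_B$, it is the union of a plane $L_B$ and a twisted cubic $C_B\subset H$. The line $H\cap L_B$ meets $C_B$ in two points.
\item For $N_D$ with $n_{13},\ell,n_{41},n_{42}$ independent, it is the union of the quadric surface $Q_D=V(n_{13},q_D)$ and a line $r_D\subset H$, which meet in one point.
\item For $N_{st}$, it is the union of two planes meeting in one point of $H$. For $N_{s^2}$, it is a double structure on a plane.
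\end{enumerate}
\end{proposition}

\begin{proof}
A general $3\times2$ or $2\times3$ matrix of linear forms drops rank on a general linear section of the Segre threefold $\Pin1\times\Pin2\subset\Pin5$. This is a cubic scroll in $\Pin4$, which gives (1), and a twisted cubic in $\Pin3$. For the rest we use the standard equality $\fa\cap\fb=\fa\fb$, valid when $\fb$ is generated by a sequence that is regular modulo $\fa$.

(2) Let $\fa=\langle n_{31},n_{41}\rangle$. Then $q_2,q_3\in\fa$ and $q_1\fa\subset\langle q_2,q_3\rangle$, while $\ell,q_1$ is a regular sequence modulo $\fa$. Hence
\[
\fa\cap\langle\ell,q_1,q_2,q_3\rangle=\fa\,\langle\ell,q_1\rangle+\langle q_2,q_3\rangle=J_B .
\]
The two ideals on the left define $L_B$ and $C_B$. On the line $H\cap L_B$, the curve $C_B$ is cut out by the quadric $q_1$.

(3) Let $\fa=\langle\ell,n_{41},n_{42}\rangle$ and $r_D=V(\fa)$. Since $q_D\in\fa$, we get $\fa\cap\langle n_{13},q_D\rangle=n_{13}\fa+\langle q_D\rangle=J_D$. The two components meet in the point $V(\fa,n_{13})$.

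(4) We have $J_{st}=\langle y,z\rangle\cap\langle x,\ell-z\rangle$. The ideal $J_{s^2}$ is supported on the plane $V(y,z)$, with multiplicity two at its generic point.
\end{proof}

In Theorem \ref{deg2}, the ideal of maximal minors is $q\langle l_1,\dots,l_4\rangle$. The degeneration locus is the union of $Q=V(q)$ and the linear space $L=V(l_1,\dots,l_4)$, of codimension $k$.

\begin{proposition}\label{loci2}
If $k=4$, then $Q$ is a cone with vertex the point $L$, in general over a smooth quadric surface. If $k=3$, then $Q$ contains the line $L$ and is in general smooth. If $k=2$, then $L$ is a plane and $q$ has rank at most $4$, with equality in general.
\end{proposition}

\begin{proof}
By row operations, assume that $l_1,\dots,l_{4-k}$ are zero. If $k=4$, the entries of $N$ involve only the $l_j$, and hence so does $q$. If $k=3$, the last three rows of $N$ vanish on $L$. So $ql_4\in\langle l_2,l_3,l_4\rangle^2$, and $q$ vanishes on $L$. If $k=2$, then $q=\pm\det X_3$. The last row of $X_3$ is constant, so column operations turn this into a $2\times2$ determinant of linear forms, which has rank at most $4$.

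The rank of $q$ is maximal on a dense open subset of each family, so one example of each kind is enough. For $k=4,3,2$ take
\begin{equation}\label{examples}
\begin{pmatrix} x_2&0&x_2-x_4\\ -x_1&0&x_3-x_1\\ 0&x_4&x_4-x_2\\ 0&-x_3&x_1-x_3\end{pmatrix},\quad
\begin{pmatrix} x_0&x_3&x_4\\ 0&-x_2&x_1\\ x_2&0&-x_0\\ -x_1&x_0&0\end{pmatrix},\quad
\begin{pmatrix} x_0&0&x_2\\ 0&x_1&x_3\\ x_3&x_3&0\\ x_4&x_4&0\end{pmatrix}.
\end{equation}
Their quadrics are $x_1x_4-x_2x_3$, \ $x_0^2+x_1x_3+x_2x_4$ and $x_0x_3+x_1x_2$.
\end{proof}

\section{Critical loci}\label{crit}

\subsection{Set up}

Let $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$ be $3\times5$ matrices of rank $3$. They are projections $\Pin4\dashrightarrow\Pin2$, with centers the lines $C_{P_i}$ and $C_{Q_i}$. As in \cite{BBNT}, we assume that the $9\times5$ matrix $\mathbf Q$ obtained by stacking the $Q_i$ has rank $5$. With $\mathbf X=(x_0,\dots,x_4)^T$, the critical locus $\mathcal X$ is defined by the maximal minors of
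\[
M=\begin{pmatrix} P_1\mathbf X&0&0&Q_1\\ 0&P_2\mathbf X&0&Q_2\\ 0&0&P_3\mathbf X&Q_3\end{pmatrix}.
\]
Let $E=(E_1|E_2|E_3)$ be a $4\times9$ matrix whose kernel is the image of $\mathbf Q$, and let $F$ be a left inverse of $\mathbf Q$. Multiplying $M$ by the invertible matrix $\binom EF$ gives
\[
\begin{pmatrix}\NX&0\\ *&I_5\end{pmatrix},\qquad\text{where }\ \NX=(E_1P_1\mathbf X\,|\,E_2P_2\mathbf X\,|\,E_3P_3\mathbf X).
\]
So $M$ and $\NX$ have the same ideal of maximal minors. By a \emph{relation} of a column we now mean a non-zero constant row vector that annihilates it. The next lemma makes precise the passage between matrices and projections used in \cite{BNT,BBNT}.

\begin{lemma}\label{cameras}
A $4\times3$ matrix of linear forms is of the form $\NX$ if and only if every column has a relation and no two columns share one. In that case $C_{P_i}$ can be any line on which the $i$-th column vanishes. That column spans three dimensions if and only if the two centers $C_{Q_j}$, $j\ne i$, are disjoint.
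\end{lemma}

\begin{proof}
A column has a relation exactly when it spans at most three dimensions, that is, when it factors as $E_iP_i\mathbf X$ with $P_i$ of rank $3$. The center of $P_i$ can be any line on which the column vanishes.

Let $\{i,j,h\}=\{1,2,3\}$. Since $P_j$ and $P_h$ are surjective, columns $j$ and $h$ share no relation exactly when $(E_j|E_h)$ has rank $4$. If $E$ has rank $4$ and the columns of $\mathbf Q$ are a basis of $\ker E$, this says that $\operatorname{im}E_i\subset\operatorname{im}(E_j|E_h)$. Equivalently, $\ker E$ projects onto the $i$-th factor $\mathbb C^3$, that is, $Q_i$ has rank $3$. This proves both implications. Finally, $Q_i$ maps $\ker Q_j\cap\ker Q_h$ isomorphically onto $\ker E_i$, which gives the last claim.
\end{proof}

\subsection{The degenerate critical loci}

\begin{theorem}\label{critthm}
Assume that the maximal minors of $M$ have a greatest common divisor of positive degree. Then $\NX$ is equivalent to a matrix in one of the following seven families, and $\mathcal X$ has the equations given in Section \ref{loci}. Under the generality conditions of that section, $\mathcal X$ is:
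\begin{itemize}
\item[i)] for $N_A$, the union of a hyperplane $H$ and a cubic scroll $S_A$;
\item[ii)] for $N_B$, the union of a hyperplane $H$, a plane $L_B$, and a twisted cubic in $H$ that meets the line $H\cap L_B$ twice;
\item[iii)] for $N_D$, the union of a hyperplane $H$, a quadric surface $Q_D$, and a line in $H$ that meets $Q_D$ in one point;
\item[iv)] for $S_1X_1$, a cone $Q$ over a smooth quadric surface, together with its vertex;
\item[v)] for $S_2X_2$, a smooth quadric hypersurface $Q$, together with a line in it;
\item[vi)] for $S_3X_3$, the union of a quadric hypersurface of rank $4$ and a plane $L$;
\item[vii)] for $N_f$, the union of a hyperplane $H$ and two planes meeting in a point of $H$, or of $H$ and a double plane if $f$ is a square.
\end{itemize}
All seven cases occur. Each center $C_{P_i}$ lies in $H$ in case {\rm ii)}, and in $Q$ in cases {\rm iv)} and {\rm v)}. If the two centers $C_{Q_j}$, $j\neq i$, are disjoint, then $C_{P_i}$ lies in $S_A$ in case {\rm i)}, in $Q_D$ in case {\rm iii)}, in $L$ in case {\rm vi)}, and in $H$ in case {\rm vii)}.
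\end{theorem}

\begin{proof}
If the greatest common divisor were a cubic, the signed minors would be constant multiples of it. These constants would form a relation shared by all the columns, against Lemma \ref{cameras}. So Theorem \ref{deg1} or Theorem \ref{deg2} applies, and Propositions \ref{loci1} and \ref{loci2} give the list.

\smallskip\noindent\emph{The centers.} Let $N$ be the canonical form. Up to row operations, the $i$-th column of $\NX$ is $N\tau$ for a non-zero $\tau\in\mathbb C^3$, and it vanishes on $C_{P_i}$. In particular $C_{P_i}\subset\mathcal X$, which settles iv) and v). In case ii), the first two entries of $N\tau$ are $\tau_3\ell$ and $\tau_2\ell$. They are not both zero, for otherwise $N\tau$ would share a relation with each of the other columns. So $C_{P_i}\subset H$.

In the remaining cases $N\tau$ spans three dimensions, by Lemma \ref{cameras}.
\begin{itemize}
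\item In i), this forces $(\tau_1,\tau_2)\ne0$. So the upper left block drops rank on $C_{P_i}$.
\item In iii), it forces $\tau_3\neq0$, say $\tau_3=1$. On $C_{P_i}$ we then have $n_{13}=0$, $n_{23}=-\tau_2\ell$, $n_{33}=-\tau_1\ell$ and $n_{43}=-\tau_1n_{41}-\tau_2n_{42}$. Hence $q_D=0$ there.
\item In vi), take $l_1=l_2=0$. The last two entries of $N\tau$ are a constant multiple of $(-l_4,l_3)$, and the constant cannot be zero.
\item In vii), the entries of $N\tau$ span only two dimensions modulo $\ell$, so their span contains $\ell$.
\end{itemize}

\smallskip\noindent\emph{Existence.} We apply Lemma \ref{cameras}. The matrices \eqref{examples} satisfy its conditions and give iv), v) and vi). So do the matrices
\begin{equation}\label{more}
\begin{pmatrix} x_0&x_1&0\\ x_1&x_2&0\\ x_3&x_4&0\\ 0&x_1&x_0+x_4\end{pmatrix},\qquad
\begin{pmatrix} x_0&x_0&x_0\\ x_2&x_2&x_1+x_2\\ x_3&x_1+x_3&x_3\\ 0&x_1+x_3&x_1+x_2\end{pmatrix}.
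\end{equation}
The first gives i). The second gives iii): subtract its first column from the other two and move that column to the end.

For ii), take a general $N_B$ and the columns $N_B\tau$ for three general vectors $\tau$. Up to scale, the only relation of $N_B\tau$ is $(\tau_2,-\tau_3,0,0)$. For vii), take the columns $N_f\,(s,t,1)^T$ for three independent vectors $(s,t,1)$. By \eqref{column}, up to scale the only relation of such a column is $(-f(s,t),s,t,-1)$. In both cases the three relations are pairwise non-proportional.
\end{proof}

\begin{remark}\label{changes}
Cases i)--vi) are numbered as in \cite[Theorem 5.1]{BBNT}, where the descriptions likewise refer to general members of each family. Our statement differs from that one in four places.
\begin{enumerate}
\item Case vii) is excluded there. We have seen that it occurs, even with pairwise disjoint centers $C_{Q_j}$.
\item The quadric in case vi) is called smooth there. By Proposition \ref{loci2} it is always singular.
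\item The centers $C_{P_i}$ in case iii) are said there to be coplanar. For the second matrix in \eqref{more} they are $V(x_0,x_2,x_3)$, $V(x_0,x_2,x_1+x_3)$ and $V(x_0,x_1+x_2,x_3)$, and these lines span a hyperplane.
\item In cases i) and vi) we have made explicit a hypothesis on the $C_{Q_j}$. By Lemma \ref{cameras} it says that the column contains three independent forms, in line with the convention of \cite{BBNT}. It cannot be dropped. For the first matrix in \eqref{more}, $C_{P_3}$ can be any line in $H$. For the last matrix in \eqref{examples}, it can be any line in $V(x_2,x_3)$, whereas $L=V(x_3,x_4)$.
\end{enumerate}
\end{remark}

\end{document}
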